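\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\RR{\mathcal R}
\newcommand\BB{\mathcal B}
\newcommand\dmin{d_{\min}}
\newcommand\dmax{d_{\max}}
\newcommand\low[1]{\underline{#1}}

\begin{document}
\title{Autocatalysis and Chemical Waves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a well-stirred weakly reversible reaction network no species goes extinct. This was the persistence conjecture, and it has recently been proved. We study what happens without stirring, when each species diffuses at its own rate. We show that: no travelling wave of a weakly reversible network drives a species extinct; a weakly reversible network that conserves mass, or is complex-balanced, carries an invasion front if and only if it has a self-replicable siphon; and in a complex-balanced system every boundary equilibrium of a positive class is joined to the positive equilibrium by a finite chain of waves. There is no restriction on the number of species, the order of the reactions, or the ratios of the diffusion coefficients. For these networks, autocatalysis in its combinatorial sense is exactly the ability to propagate as a front.
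\end{abstract}

\section{Introduction}

Take a food species $A$, a replicator $X$ and a waste product $W$ that react by
\begin{equation}\label{eq:intro}
A+2X\rightleftharpoons 3X,\qquad A+X\rightleftharpoons W+X .
\end{equation}
The replicator can turn food into copies of itself, but it can also squander it. Fill a long tube with $A$ and do not stir. The vector $U(x,t)$ of concentrations then obeys
\begin{equation}\label{eq:rd}
\partial_tU=D\,\partial_x^2U+f(U),
\end{equation}
where $f$ is the mass-action vector field and $D$ is the diagonal matrix of diffusion coefficients. Pure $A$ is an equilibrium. Can a region containing $X$ advance into it at constant speed? Could it instead stand still, or retreat? If the two reverse reactions are deleted, there are rate constants for which no front advances (Example~\ref{ex:irrev}). We will see that once the reverse reactions are present, however slow they are, an advancing front exists, and standing and retreating fronts do not.

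Luther~\cite{Luther} observed in 1906 that autocatalytic reactions propagate as waves. Since then the existence of such waves has been established for particular mechanisms and for families with special structure. A general theorem needs a general definition of autocatalysis, and Deshpande and Gopalkrishnan~\cite{DG} have supplied one. A \textbf{siphon} is a set of species none of which can be made unless one of them is present. A network is \textbf{autocatalytic} if it has a \textbf{self-replicable} siphon, one whose members can all be increased together. They showed that in a weakly reversible network such a siphon is also \textbf{drainable}, and they proposed to read the persistence conjecture as saying that self-replication wins the resulting competition~\cite[Remark~6.4]{DG}.

For the well-stirred system this is now known, by work of Craciun~\cite{Craciun} and of OpenAI~\cite{OAI1,OAI2}. In a tube the competition has a visible outcome, namely the direction in which an interface moves, and the well-stirred theorems do not decide it. The proof in~\cite{OAI1} constructs a concave function that does not decrease along trajectories. Such a function is compatible with diffusion when $D$ is a multiple of the identity, but in general not otherwise. Moreover a wave, unlike a trajectory, is not determined by its past. Material diffuses ahead of the place where it is made, and can take part in reactions before it arrives in bulk. The system~\eqref{eq:rd} has in general no comparison principle, and outside the complex-balanced case the classical free energy is not available.

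Our results are as follows. All hold for arbitrary positive diffusion coefficients.
\begin{itemize}
\item We prove the persistence and permanence conjectures for travelling waves (Theorem~\ref{thm:persistence}). In a weakly reversible network, a species that is present anywhere in a wave is bounded away from zero in its wake. In a standing wave it is bounded away from zero everywhere. So the direction of an interface between presence and absence is fixed by the reaction graph, whatever the rate constants.

\item We prove that a weakly reversible network that is conservative or complex-balanced has an \textbf{invasion front} if and only if it is autocatalytic (Theorem~\ref{thm:main}). We also determine which stoichiometric classes carry such a front.

\item We show that the invaded state can be prescribed, provided that it is balanced (Theorem~\ref{thm:given}). This covers the usual experiment, in which nothing reacts until the autocatalyst arrives.

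\item For complex-balanced systems we show that the invasion fronts are the only nonconstant positive waves, that their wakes converge to the positive equilibrium, and that every boundary equilibrium of a positive class is invaded (Theorem~\ref{thm:cb}).

\item The main new tool is Lemma~\ref{lem:cross}, which says that a set of rare species cannot lose more than a constant factor of its total concentration along a wave. Its proof filters the profile so that all species obey the same differential operator. The error made by the filter is traced to first-order self-replication further downstream, and is paid for by it.
\end{itemize}
Figure~\ref{fig:1} shows how the notions are related. Apart from classical facts and two theorems of~\cite{DG}, we use one outside result, an approximation lemma from~\cite{OAI1} (Theorem~\ref{thm:labels}). We do not address the stability of the fronts.

\begin{figure}[ht]
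\caption{\label{fig:1}Equivalent conditions for a weakly reversible system that is conservative or complex-balanced. The last equivalence is for complex-balanced systems.}
\[
\boxed{\begin{array}{c}\text{critical}\\ \text{siphon}\end{array}}
\overset{\text{\cite{DG}}}{\iff}
\boxed{\begin{array}{c}\text{self-replicable}\\ \text{siphon}\end{array}}
\overset{\ref{thm:main}}{\iff}
\boxed{\begin{array}{c}\text{invasion}\\ \text{front}\end{array}}
\overset{\ref{thm:cb}}{\iff}
\boxed{\begin{array}{c}\text{nonconstant}\\ \text{positive wave}\end{array}}
\]
\end{figure}

\section{Preliminaries}

\begin{notation}
Let $S$ be a finite set, $x\in\R^S$ and $T\subseteq S$. We write $|x|=\sum_j|x_j|$ and $\low x=\min_jx_j$. The restriction of $x$ to $T$ is $x_T$, and the \emph{zero set} of $x$ is $\{j\mid x_j=0\}$. A vector is \emph{positive} if all its entries are. We put $x^y=\prod_jx_j^{y_j}$, and $h^p=(h^{p_j})_j$ for a number $h>0$. The letter $C$ denotes positive constants, which may change from line to line.
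\end{notation}

\begin{definition}
A \emph{reaction network} $G=(S,\RR)$ consists of a set $S$ of $n$ species and a finite set $\RR$ of reactions $y\to y'$ between \emph{complexes} $y,y'\in\mathbb Z_{\ge0}^S$. We fix an integer $P\geq1$ with $|y|\le P$ for all complexes.
\begin{enumerate}
\item $G$ is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions.
\item $H$ is the span of the vectors $y'-y$. A \emph{class} is a translate of $H$. It is \emph{positive} if it contains a positive point.
\item A \emph{positive conservation law} is a nonzero $w\in\R^S_{\ge0}$ orthogonal to $H$. The network is \emph{conservative} if there is one with full support.
\item Given rate constants $k_{y\to y'}>0$, the \emph{flux} of a reaction is $\varphi_{y\to y'}(x)=k_{y\to y'}x^y$, and $f(x)=\sum_{y\to y'}\varphi_{y\to y'}(x)(y'-y)$.
\end{enumerate}
\end{definition}

\begin{definition}
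A nonempty set $T\subseteq S$ is
\begin{enumerate}
\item a \emph{siphon} if $y'_T\neq0$ implies $y_T\ne0$ for every reaction $y\to y'$;
\item \emph{critical} if it does not contain the support of a positive conservation law;
\item \emph{self-replicable} (\emph{drainable}) if some sequence of reactions, applied to some population, strictly increases (decreases) every species of $T$.
\end{enumerate}
The network is \emph{autocatalytic} if it has a self-replicable siphon.
\end{definition}

\begin{theorem}[{\cite[Theorems 3.7 and 5.3]{DG}}]\label{thm:DG}
Let $T\subseteq S$ be nonempty.
\begin{enumerate}
\item If $z\geq0$ has zero set $T$, then $T$ is critical if and only if the class $z+H$ is positive.
\item If $G$ is weakly reversible, then $T$ is critical if and only if it is self-replicable, if and only if it is drainable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:restrict}
Let $T$ be a siphon of a weakly reversible network. Going around a cycle of reactions, we see that either all its complexes meet $T$ or none does. So the reactions that avoid $T$ form a weakly reversible network $G^T$ on $S\setminus T$. Its vector field is the restriction of $f$ to the face $x_T=0$.
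\end{remark}

\begin{definition}
A state $z\ge0$ is \emph{balanced} if at every complex the total flux in equals the total flux out. The system is \emph{complex-balanced} if it has a positive balanced state.
\end{definition}

\begin{theorem}[Horn and Jackson~\cite{HJ}]\label{thm:HJ}
A complex-balanced system is weakly reversible. Each positive class contains exactly one positive equilibrium, and it is balanced. If $b$ is positive and balanced, then $\sum_jf_j(x)\log(x_j/b_j)\le0$ for all positive $x$.
\end{theorem}

If the system is complex-balanced, so is each $G^T$. The zero set of an equilibrium is empty or a siphon, so every equilibrium of such a system is balanced.

\medskip
The next theorem is the ``uniform activity bound'' of~\cite[Section~2]{OAI1}. A second exposition, with a machine-checked proof, is~\cite[Proposition~3.5 and Lemma~3.12]{Lv}.

\begin{theorem}[\cite{OAI1}]\label{thm:labels}
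Let $\alpha<\beta$, and let $\tau:[\alpha,\beta]^m\to(0,\infty)$ be any function. There are finitely many \emph{slopes} $r\in[\alpha,\beta]^m$, and for every sufficiently small $h>0$ there are numbers $o_r=o_r(h)$, such that
\[
F(x)=\min_r\,(r\cdot x+o_r)
\]
has the following property. If $p\in[\alpha,\beta]^m$ and $r$ is \emph{active} at $x=h^p$, that is, attains the minimum, then $\max_j|p_j-r_j|<\tau(r)$.
\end{theorem}

\begin{corollary}\label{cor:labels}
Let $\theta>0$, and let $\mathcal V=-\mathcal V$ be a finite subset of $\R^m$. The slopes can be chosen so that, for some $\gamma\in(0,1]$ independent of $h$, every $r$ active at such a point $x=h^p$ satisfies $\max_j|p_j-r_j|<\theta$ and
\begin{equation}\label{eq:order}
v\in\mathcal V,\ \ r\cdot v>0\quad\Longrightarrow\quad r\cdot v\ge\gamma\ \text{ and }\ x^v\le h^\gamma .
\end{equation}
\end{corollary}
\begin{proof}
As in~\cite{OAI1}, let $\tau(r)$ be the least of $\theta$ and the nonzero numbers $|r\cdot v|/(2|v|)$. Then $r\cdot v>0$ implies $p\cdot v\geq r\cdot v/2$. The numbers $r\cdot v$ take finitely many values.
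\end{proof}

\begin{remark}\label{rem:path}
Given a vector $r$, call a reaction $y\to y'$ \emph{gaining} if $r\cdot y'>r\cdot y$ and \emph{losing} if $r\cdot y'<r\cdot y$. Suppose $G$ is weakly reversible and $y\to y'$ is losing. Follow a path from $y'$ back to $y$ until it first regains the level $r\cdot y$. This gives a \emph{return path} $y'=y_1\to\dots\to y_{l+1}$ whose last step is gaining, with $r\cdot y_a<r\cdot y$ for all $a\le l$. In particular, some reaction is gaining unless $r\perp H$.
\end{remark}

\begin{remark}\label{rem:min}
Let $\phi$ be the minimum of finitely many $C^2$ functions on an interval. Then $\phi''$ is a measure whose singular part is nonpositive. Almost everywhere, the first two derivatives of $\phi$ agree with those of any function attaining the minimum. Inequalities for $\phi''$ below are meant in the sense of measures.
\end{remark}

\section{Waves and Fronts}

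Fix $D=\operatorname{diag}(d_j)$, with $0<\dmin\le d_j\le\dmax$. The function $U(x,t)=u(ct-x)$ solves~\eqref{eq:rd} when
\begin{equation}\label{eq:W}
cu'-Du''=f(u).
\end{equation}
The independent variable $s=ct-x$ increases with time when $c>0$. So $s\to-\infty$ is ahead of the wave and $s\to+\infty$ is its \emph{wake}. By reflection it is enough to consider $c\geq0$.

\begin{definition}
A \emph{wave} with speed $c\ge0$ is a bounded solution $u:\R\to\R^S_{\ge0}$ of~\eqref{eq:W}. It is \emph{standing} if $c=0$. An \emph{invasion front} is a positive wave with $c>0$ such that
\[
\lim_{s\to-\infty}\low u(s)=0\qquad\text{and}\qquad\liminf_{s\to+\infty}\low u(s)>0 .
\]
\end{definition}

Put $J=cu-Du'$. Then $J'=f(u)\in H$. So for $c>0$ the class $J/c+H$ does not depend on $s$, and we call it the \emph{class of the wave}.

\begin{remark}\label{rem:compact}
Suppose $u$ solves~\eqref{eq:W} on an interval of length at least $1$, with $|u|\le M$ and $0\le c\le c_1$. By the mean value theorem and Gronwall's inequality, $u'$ and $u''$ are bounded in terms of $M$ and $c_1$. So a sequence of such solutions, on intervals that exhaust $\R$, has a subsequence that converges locally in $C^2$ to a wave.
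\end{remark}

\begin{lemma}\label{lem:harnack}
Let $u\ge0$ solve~\eqref{eq:W} on an interval $I$, with $|u|\le M$ and $0\le c\le c_1$. The following hold with $C$ independent of $u$, $c$ and $I$.
\begin{enumerate}
\item If $[s,s+1]\subseteq I$, then $u_j(s)\le C\int_s^{s+1}u_j$.
\item If $[s-2,s+2]\subseteq I$, then $|u_j'(s)|\le Cu_j(s)$.
\item If $[s-2,s+2]\subseteq I$ and $y'_j>0$, then $\varphi_{y\to y'}(u(s))\le Cu_j(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $K>0$ with $\sum_{y\to y'}\varphi_{y\to y'}(u)y_j\le Ku_j$ for $|u|\le M$. Then
\[
d_ju_j''-cu_j'-Ku_j=-g_j,\qquad g_j\ge\sum_{y\to y'}\varphi_{y\to y'}(u)\,y'_j\ \ge0 .
\]
By the maximum principle, $u_j$ lies above the solution of the homogeneous equation on $[s,s+1]$ with boundary values $u_j(s)$ and $0$. This gives part 1.

Let $\alpha,\beta$ solve the homogeneous equation with $(\alpha,\alpha')(0)=(1,0)$ and $(\beta,\beta')(0)=(0,1)$. The characteristic roots are real, so $\beta(\sigma)$ has the sign of $\sigma$. We have
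\begin{equation}\label{eq:voc}
u_j(s+\sigma)=\alpha(\sigma)u_j(s)+\beta(\sigma)u_j'(s)-\frac1{d_j}\int_0^\sigma\beta(\sigma-t)g_j(s+t)\,dt,
\end{equation}
and the integral is nonnegative for both signs of $\sigma$. Taking $\sigma=\pm1$ and using $u_j\ge0$ gives part 2, at every point of $[s-1,s+1]$. Taking $\sigma=1$ again gives $\int_0^{1/2}g_j(s+t)\,dt\le Cu_j(s)$. By part 2, each flux varies by a bounded factor on $[s,s+\frac12]$. Part 3 follows.
\end{proof}

\begin{remark}\label{rem:support}
By parts 2 and 3, the zero set $T$ of a wave does not depend on $s$, and it is empty or a siphon. So in a weakly reversible network every wave is a positive wave of $G$ or of some $G^T$.
\end{remark}

\begin{lemma}\label{lem:class}
The class of a positive wave with $c>0$ is positive.
\end{lemma}
\begin{proof}
If not, a separating hyperplane gives a positive conservation law $w$ with $w\cdot J\le0$. Then $(w\cdot Du)'\ge c\,w\cdot u\ge(c/\dmax)\,w\cdot Du>0$, and $u$ is unbounded.
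\end{proof}

For a positive vector $b$, let $\ell_j(x)=x\log(x/b_j)-x+b_j$. Put $E=\sum_j\ell_j(u_j)$ and $\tilde E=\sum_jd_j\ell_j(u_j)$. A positive solution of~\eqref{eq:W} satisfies
\begin{equation}\label{eq:entropy}
(cE-\tilde E')'=\sum_jf_j(u)\log\frac{u_j}{b_j}-\sum_jd_j\frac{(u_j')^2}{u_j}.
\end{equation}
The identity holds term by term, so the sums may also be restricted to a subset of $S$.

\section{Rare Species}

In this section and the next, $G$ is weakly reversible. The following lemma concerns a stretch of a wave along which one set of species is much rarer than the rest.

\begin{lemma}[Crossing lemma]\label{lem:cross}
Fix $M$, $0<c_0\le c_1$ and $\eta\in(0,1]$. There are $\epsilon=\epsilon(\eta)>0$ and $C$ such that the following holds for all sufficiently small $h$. Let $u$ be a wave with $|u|\le M$ and $c\in[c_0,c_1]$, and let $T\subseteq S$ be nonempty. Suppose that on $[s_0,s_1]$
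\[
h\le u_j\le h^\eta\quad(j\in T),\qquad\qquad u_j\ge h^\epsilon\quad(j\notin T).
\]
Then:
\begin{enumerate}
\item $|u_T(s_0)|\le C|u_T(s_1)|$.
\item If $T$ is critical, then $s_1-s_0\le h^{-P-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may fix $T$. Write $v=u_T$ and $\bar y=y_T$. Apply Corollary~\ref{cor:labels} on the cube $[\eta/2,2]^T$, with $\mathcal V$ the set of differences of the vectors $\bar y$. This gives $F$ and $\gamma$. We normalize $F(0)=0$, so that
\begin{equation}\label{eq:Fmass}
\tfrac\eta2|x|\le F(x)\le2|x|\qquad(x\ge0).
\end{equation}
Put $\epsilon_1=\gamma/(4P)$. We write $a\lesssim b$ if $a\le h^{-N\epsilon}b$ for small $h$, where $N$ depends only on $n$ and $P$. This notation is used a bounded number of times, and we choose $\epsilon$ so that $N\epsilon\le\epsilon_1/8$ each time. Constants $C$ do not depend on $h$. By the hypothesis and Lemma~\ref{lem:harnack}, the flux $\varphi$ of a reaction $y\to y'$ satisfies
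\begin{equation}\label{eq:flux}
v^{\bar y}\lesssim\varphi\le Cv^{\bar y},\qquad\qquad \varphi\le Cv_l\quad\text{if }l\in T\text{ and }y'_l>0 .
\end{equation}

\medskip\noindent\emph{Step 1: the filter and the branching species.}
Let $\lambda=c/(2\dmax)$. For $j\in T$ and $s\in[s_0,s_1]$ put
\[
V_j(s)=d_jv_j(s)+(c-\lambda d_j)\int_s^{s_1}e^{-\lambda(\sigma-s)}v_j(\sigma)\,d\sigma .
\]
Then $\lambda V-V'=J_T$. Hence all components of $V$ obey the same operator:
\begin{equation}\label{eq:V}
V''-\lambda V'=-f_T(u).
\end{equation}
Also $\dmin v_j\le V_j\le Ch^\eta$, so Corollary~\ref{cor:labels} applies at $V(s)$. The difficulty is that the reactions are evaluated at $v$, and $v_j$ may be much smaller than $V_j$.

Form a directed graph on $T$, with an edge $j\to l$ if some reaction has $\bar y=e_j$ and $y'_l>0$. Call a strong component \emph{branching} if some reaction has $\bar y=e_j$ with $j$ in the component, while $y'$ contains at least two molecules from the component. Let $\BB$ be the union of the branching components. Put $\mu_m=(2P)^{m-n}\lambda/2$ for $0\le m\le n$, let $\mu=\mu_0$, and define
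\[
\Xi(s)=\sum_{j\in\BB}\int_s^{s_1}e^{-\mu(\sigma-s)}v_j(\sigma)\,d\sigma+e^{-\mu(s_1-s)}|v(s_1)| .
\]
Note that $\Xi\le Ch^\eta\le1$.

\medskip\noindent\emph{Step 2: we claim that}
\begin{equation}\label{eq:late}
V_j\lesssim v_j+\Xi\qquad(j\in T).
\end{equation}
Fix $s$, and put $\|g\|_\nu=\sup_{s\le\sigma\le s_1}e^{-\nu(\sigma-s)}g(\sigma)$. By Lemma~\ref{lem:harnack}, for $\mu\le\nu\le\lambda$,
\begin{equation}\label{eq:supint}
\|v_j\|_\nu\le C\int_s^{s_1}e^{-\nu(\sigma-s)}v_j(\sigma)\,d\sigma+Ce^{-\nu(s_1-s)}v_j(s_1).
\end{equation}
So $\|v_j\|_{\mu_0}\le C\,\Xi(s)$ for $j\in\BB$. List $T\setminus\BB$ as $j_1,j_2,\dots$ in order of decreasing $v_j(s)$. We show by induction on $m$ that
\begin{equation}\label{eq:ind}
\|v_{j_m}\|_{\mu_m}\lesssim v_{j_m}(s)+\Xi(s).
\end{equation}
Since $V_j(s)\le C\|v_j\|_{\lambda/2}$ and $\mu_m\le\lambda/2$, this proves~\eqref{eq:late}.

Number the strong components so that no edge leads to an earlier one. Give the species of the $i$th component the weight $w_j=\theta^i$, where $\theta$ is a small constant. Let $Q=\{j_m,j_{m+1},\dots\}$, and put $g=\sum_{j\in Q}w_jv_j$ and $\tilde g=\sum_{j\in Q}w_jd_jv_j$. Then $cg'-\tilde g''=\sum_{j\in Q}w_jf_j(u)$. Three kinds of reactions contribute to this sum.
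\begin{enumerate}
\item[(a)] $\bar y=e_j$ with $j\in Q$. As $j\notin\BB$, the product has at most one molecule from the component of $j$. Its other molecules from $T$ are in later components. So the contribution is at most $P\theta w_j\varphi\le C\theta g$, with $C$ independent of $\theta$.
\item[(b)] $|\bar y|\ge2$ and $\bar y$ meets $Q$. Once $\theta$ is fixed, the contribution is at most $Ch^\eta g$.
\item[(c)] $\bar y$ avoids $Q$, and $y'_l>0$ for some $l\in Q$. Each species $i$ of $\bar y$ lies in $\BB$ or has already been treated. So $v_i(\sigma)\lesssim e^{\mu_{m-1}(\sigma-s)}(v_i(s)+\Xi(s))$. Multiplying these bounds and using~\eqref{eq:flux},
\[
e^{-\mu_m(\sigma-s)/2}\varphi(\sigma)\lesssim v(s)^{\bar y}+\Xi(s)\lesssim v_l(s)+\Xi(s)\le v_{j_m}(s)+\Xi(s).
\]
\end{enumerate}
Choosing $\theta$ and then $h$ small, we obtain on $[s,s_1]$
\[
cg'-\tilde g''\le\tfrac14c\mu\, g+\Omega\, e^{\mu_m(\sigma-s)/2},\qquad \Omega\lesssim v_{j_m}(s)+\Xi(s).
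\]
Multiply by $e^{-\mu_m(\sigma-s)}$ and integrate by parts over $[s,s_1]$. The boundary terms are controlled by Lemma~\ref{lem:harnack}, and $c\mu_mg-\mu_m^2\tilde g\ge\frac34c\mu_mg$. Therefore
\[
\int_s^{s_1}e^{-\mu_m(\sigma-s)}g\,d\sigma\le C\big(g(s)+e^{-\mu_m(s_1-s)}g(s_1)+\Omega\big)\lesssim v_{j_m}(s)+\Xi(s).
\]
Together with~\eqref{eq:supint} this gives~\eqref{eq:ind}.

\medskip\noindent\emph{Step 3: gains and losses.}
Let $r$ be the first slope active at $V(s)$, extended by zero outside $T$. Let $\Gamma(s)$ be the sum of $\varphi_{y\to y'}\,r\cdot(y'-y)$ over the gaining reactions. We claim that
\begin{equation}\label{eq:gain}
r\cdot f(u)\ge\tfrac12\Gamma-h^{3\epsilon_1/4}\,\Xi .
\end{equation}
Call $j\in T$ \emph{late} if $v_j<h^{\epsilon_1}V_j$. By~\eqref{eq:late}, a late species has $v_j\le2h^{7\epsilon_1/8}\Xi$.

Let $y\to y'$ be a losing reaction with flux $\varphi$. Take its return path $y_1\to\dots\to y_{l+1}$ from Remark~\ref{rem:path}, and let $\varphi_a$ be the flux of $y_a\to y_{a+1}$. If $a\le l$ and $y_a$ contains no late species, then~\eqref{eq:order} and~\eqref{eq:flux} give
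\[
\varphi\le CV^{\bar y}\le Ch^\gamma V^{\bar y_a}\le Ch^{\gamma-P\epsilon_1}v^{\bar y_a}\le h^{\gamma/2}\varphi_a .
\]
If none of $y_1,\dots,y_l$ contains a late species, we conclude that $\varphi\le h^{\gamma/2}\varphi_l\le Ch^{\gamma/2}\Gamma$. Otherwise let $y_a$ be the first that does, and let $j$ be a late species in it. The reaction entering $y_a$ is either $y\to y'$ itself or has flux $\varphi_{a-1}\ge\varphi$. By~\eqref{eq:flux}, $\varphi\le Cv_j\le Ch^{7\epsilon_1/8}\Xi$. Summing over the losing reactions proves~\eqref{eq:gain}.

\medskip\noindent\emph{Step 4: branching species produce gain.} We claim that
\begin{equation}\label{eq:branch}
\sum_{j\in\BB}v_j\lesssim\Gamma .
\end{equation}
By~\eqref{eq:flux}, $v_j\lesssim v_l$ along each edge $j\to l$. So it suffices to find, in each branching component, a species $j$ and a gaining reaction with $\bar y=e_j$. If there were none, then $r_l\le r\cdot y'\le r_j$ along every edge of the component. So $r$ would be constant on the component. But $r$ is positive on $T$, and the reaction that makes the component branching would then be gaining.

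\medskip\noindent\emph{Step 5: conclusion.}
Direct differentiation and Lemma~\ref{lem:harnack} give
\[
\Xi''-\lambda\Xi'=-\mu(\lambda-\mu)\Xi+\sum_{j\in\BB}\big((\lambda-\mu)v_j-v_j'\big)\le-\mu(\lambda-\mu)\Xi+C\sum_{j\in\BB}v_j .
\]
Put $\Phi=F(V)+h^{\epsilon_1/2}\Xi$. By Remark~\ref{rem:min} and~\eqref{eq:V}, \eqref{eq:gain}, \eqref{eq:branch},
\[
\Phi''-\lambda\Phi'\le-\tfrac12\Gamma+h^{3\epsilon_1/4}\Xi-\mu(\lambda-\mu)h^{\epsilon_1/2}\Xi+Ch^{3\epsilon_1/8}\Gamma\le-\tfrac14\Gamma .
\]
So $\Psi=\lambda\Phi-\Phi'$ satisfies $\Psi'\ge\Gamma/4\geq0$. At $s_1$, the quantities $V$, $V'$, $\Xi$ and $\Xi'$ are all bounded by $C|v(s_1)|$. Hence $\Psi\le C|v(s_1)|$ on the whole interval, and
\[
\Phi(s_0)=e^{-\lambda(s_1-s_0)}\Phi(s_1)+\int_{s_0}^{s_1}e^{-\lambda(s-s_0)}\Psi\,ds\le C|v(s_1)| .
\]
By~\eqref{eq:Fmass}, $|v(s_0)|\le C\Phi(s_0)$. This proves part 1.

If $T$ is critical, no slope is orthogonal to $H$. So there is always a gaining reaction, and $h^P\lesssim\Gamma$. Since $|\Psi|\le C$, part 2 follows.
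\end{proof}

The constants in Lemma~\ref{lem:cross} degenerate as $c_0\to0$. Slow waves need a different argument.

\begin{lemma}\label{lem:slow}
Fix $M$, $\kappa>0$ and a positive vector $b$, and let $\eta=1/(4P+4)$. The following holds for all sufficiently small $h$. Let $u\ge0$ solve~\eqref{eq:W} with $0\le c\le h$ on a closed interval $I$, bounded or not. Suppose that:
\begin{enumerate}
\item $|u|+|u'|\le M$, and $w\cdot Du\ge\kappa|w|$ for every positive conservation law $w$;
\item $|u'|\le Mh$ at the left endpoint of $I$, if there is one;
\item $u=b$ at the right endpoint of $I$, if there is one.
\end{enumerate}
Then $\low u$ never takes the value $h^\eta$.
\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:labels} on $[-1,1]^S$, with $\theta=\eta/2$ and with $\mathcal V$ consisting of the vectors $\pm e_j$ and the differences of complexes. Let $x=Du+h\mathbf 1$ and $\phi=F(x)$, and let $r$ be active at $x$. As $x$ is bounded, \eqref{eq:order} shows that $r\ge0$, and that $x_j\le h^\gamma$ wherever $r_j>0$.

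Each flux equals a positive constant times $x^y$, up to an error $O(h)$. By~\eqref{eq:order} and Remark~\ref{rem:path}, the monomial $x^y$ of a losing reaction is at most $h^\gamma$ times that of some gaining reaction. Since $Du''=cu'-f(u)$,
\[
\phi''\le Ch-C^{-1}\sum_{y\to y'\text{ gaining}}x^y .
\]

Let $\phi'$ denote the right derivative. We claim that $|\phi'(s)|\le Ch^{1/2}$ at each point $s$ other than the right endpoint. We use $\phi''\le Ch$ and the fact that the oscillation of $\phi$ is at most $C$. If $[s-h^{-1/2},s]\subseteq I$, then $\phi'\ge\phi'(s)-Ch^{1/2}$ on this interval, so $\phi'(s)\le Ch^{1/2}$. If not, the same bound follows from hypothesis 2. Similarly $\phi'(s)\ge-Ch^{1/2}$ if $[s,s+h^{-1/2}]\subseteq I$. If not, note that the slope active at $Db+h\mathbf 1$ is zero, so $\phi$ attains its maximum at the right endpoint. Then $\phi'\ge0$ at some point between $s$ and that endpoint, and again $\phi'(s)\ge-Ch^{1/2}$.

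Now suppose $\low u(s_*)=h^\eta$. On the interval of length $h^\eta/(2M)$ that starts at $s_*$ we have $h^\eta/2\le\low u\le2h^\eta$, so this interval does not reach the right endpoint. On it $r\ne0$, by the choice of $\theta$. Also $r\cdot Du\le|r|h^\gamma<\kappa|r|$, so $r$ is not a conservation law. Hence some reaction is gaining, and $\phi''\le-C^{-1}h^{P\eta}$. So $\phi'$ drops by at least $C^{-1}h^{(P+1)\eta}=C^{-1}h^{1/4}$. This contradicts the claim.
\end{proof}

\section{Persistence}

\begin{theorem}\label{thm:persistence}
Let $G$ be weakly reversible, with arbitrary rate constants and diffusion coefficients.
\begin{enumerate}
\item Every positive standing wave satisfies $\inf_\R\low u>0$.
\item Fix a positive class, a bound $M$, and $0<c_0\le c_1$. There is $\delta_*>0$ such that every positive wave in this class, with $|u|\le M$ and $c\in[c_0,c_1]$, satisfies
\[
\liminf_{s\to+\infty}\low u(s)\ge\delta_* .
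\]
Moreover, either $\low u\ge\delta_*$ on all of $\R$, or $u$ is an invasion front.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For a conservation law $w$, the function $w\cdot Du$ is affine and bounded, hence constant. So Lemma~\ref{lem:slow} applies on $I=\R$ for every small $h$. It shows that $\low u$ takes no small positive value.

\medskip\noindent
2. Put $a_n=1$. For $m=n,\dots,1$ put $a_{m-1}=\min\{\epsilon(a_m/2),\,a_m/4\}$, with $\epsilon(\cdot)$ from Lemma~\ref{lem:cross}. Let $u_{(1)}\ge\dots\ge u_{(n)}$ be the coordinates of $u$ in decreasing order. Suppose that on some interval
\begin{equation}\label{eq:gap}
\low u\ge h,\qquad u_{(m)}\le h^{a_m/2},\qquad u_{(m-1)}\ge h^{a_{m-1}},
\end{equation}
the last condition being void if $m=1$. By continuity, the $n-m+1$ rarest species then form a fixed set $T$, and Lemma~\ref{lem:cross} applies with $\eta=a_m/2$. So, for small $h$:
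\begin{quote}
$(*)$\quad While~\eqref{eq:gap} holds, $u_{(m)}$ cannot fall from $h^{a_m/2}$ to $2h^{a_m}$.
\end{quote}
Indeed, such a fall would give $h^{a_m/2}\le2Cnh^{a_m}$.

\medskip\noindent\emph{Claim A. If $h$ is small and $\low u(s_0)\ge h^{a_0}$, then $\low u>h$ on $[s_0,\infty)$.}

At $s_0$ we have $u_{(m)}>h^{a_m/2}$ for all $m$. Suppose there is a first $s_1>s_0$ at which $u_{(m)}=h^{a_m}$ for some $m$. Then~\eqref{eq:gap} holds between $s_1$ and the last earlier point at which $u_{(m)}=h^{a_m/2}$. This contradicts $(*)$. The case $m=n$ is the claim.

\medskip\noindent\emph{Claim B. There is $\delta_*>0$ such that $h:=\inf_\R\low u$ does not lie in $(0,\delta_*)$.}

Suppose $h$ is small and positive. Let $m$ be the least index with $\inf_\R u_{(m)}\le h^{a_m}$. It exists because $n$ is such an index. Choose $s_1$ with $u_{(m)}(s_1)\le2h^{a_m}$. By $(*)$, we have $u_{(m)}<h^{a_m/2}$ on all of $(-\infty,s_1]$, so~\eqref{eq:gap} holds on this half-line. By part 2 of Lemma~\ref{lem:cross}, the set $T$ is not critical. Let $w$ be a positive conservation law supported in $T$, chosen in advance for each such set. The constant $w\cdot J/c$ is positive and depends only on the class. But Lemma~\ref{lem:harnack} gives $w\cdot J/c\le Ch^{a_m/2}$. This is impossible for small $h$.

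\medskip
By Claim A, a positive wave is bounded below on $[0,\infty)$. So every limit of translates $u(\cdot+s_i)$ with $s_i\to+\infty$ is a wave in the same class that is bounded below on $\R$. Claim B applied to these limits gives $\liminf_{s\to+\infty}\low u\ge\delta_*$. If $\low u$ does not tend to $0$ as $s\to-\infty$, then Claim A gives $\inf_\R\low u>0$, and Claim B gives $\low u\ge\delta_*$.
\end{proof}

By Remark~\ref{rem:support} and Lemma~\ref{lem:class}, the theorem says something about every wave.

\begin{corollary}\label{cor:noext}
Let $u$ be a wave of a weakly reversible network, and suppose $u_j\not\equiv0$. Then $\liminf_{s\to+\infty}u_j(s)>0$. If $c=0$, then $\inf_\R u_j>0$.
\end{corollary}

\section{The Main Result}

In this section and the next we assume that
\begin{equation}\label{eq:hyp}\tag{H}
\text{the system is weakly reversible and conservative, or it is complex-balanced.}
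\end{equation}
Fix a point $z\ge0$ whose zero set $T$ is a critical siphon. By Theorem~\ref{thm:DG} we can also fix a positive point $b\in z+H$. In the complex-balanced case we take $b$ to be the equilibrium. We first work in a finite tube, which is fed with the mixture $z$ at one end and held at $b$ at the other:
\begin{equation}\label{eq:bvp}
cu'-Du''=f(u)\ \text{ on }[-L,L],\qquad J(-L)=cz,\qquad u(L)=b .
\end{equation}
Here $L\ge1$ and $c\ge0$, and solutions are understood to be nonnegative.

\begin{lemma}\label{lem:bvp}
Every solution of~\eqref{eq:bvp} is positive. It satisfies $|u|\le M$, with $M$ independent of $c$ and $L$, and $w\cdot Du\ge\dmin\,\low b\,|w|$ for every positive conservation law $w$. For any $0\le c_0<c_1$ there is a connected set of solutions $(c,u)$ in $[c_0,c_1]\times C([-L,L];\R^S)$ that meets both $c=c_0$ and $c=c_1$.
\end{lemma}
\begin{proof}
We prove the bounds for the more general problem in which $f(u)$ is replaced by $tf(u^+)$, with $t\in[0,1]$ and no sign condition on $u$.

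Suppose $u_j<0$ on a maximal interval. On it $J_j'=tf_j(u^+)\ge0$. At its left end $J_j\ge0$, either by the boundary condition or because $u_j=0$ and $u_j'\le0$ there. So $d_ju_j'\le cu_j\le0$ on the interval, and $u_j$ cannot return to $0$. This contradicts $u_j(L)>0$, so $u\ge0$. If $u_j(s)=0$, then $u_j'(s)=0$; at $s=-L$ this uses $J_j(-L)\ge0$. Then~\eqref{eq:voc} gives $u_j(L)\le0$. So $u$ is positive.

Let $w$ be a positive conservation law. Then $(w\cdot Du)'=c(w\cdot u-w\cdot b)$. So $w\cdot Du$ is nondecreasing where it exceeds $\dmax w\cdot b$, and nonincreasing where it is below $\dmin w\cdot b$. At $L$ it lies between these two values. Hence it does so everywhere. This gives the lower bound, and also the bound $M$ in the conservative case.

In the complex-balanced case, $cE-\tilde E'$ is nonincreasing by~\eqref{eq:entropy} and Theorem~\ref{thm:HJ}. At $-L$ we have $Du'=c(u-z)$, so convexity gives
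\begin{equation}\label{eq:inlet}
cE-\tilde E'=c\sum_j\big(\ell_j(u_j)+\ell_j'(u_j)(z_j-u_j)\big)\le c\sum_j\ell_j(z_j)=:cE_0 .
\end{equation}
Thus $\tilde E'\ge c(\tilde E/\dmax-E_0)$. Since $\tilde E(L)=0$, it follows that $\tilde E\le\dmax E_0$, which bounds $u$.

For a given continuous right-hand side, the linear problem has a unique solution: integrate once to find $J$, then solve $cu-Du'=J$ backward from $L$. So the solutions are the fixed points of a compact map that depends continuously on $(c,t)$. For $t=0$ this map does not depend on $u$. By the bounds, the Leray--Schauder degree on a large ball is $1$ for all $c$ and $t$. The last assertion is then the continuation theorem~\cite{LS}.
\end{proof}

The next lemma says that at a low speed the tube fills with all species, while at a high speed the siphon is washed out.

\begin{lemma}\label{lem:ends}
There are $0<c_0<c_1$ and $\delta_0>0$, independent of $L$, with the following properties.
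\begin{enumerate}
\item For $c=c_0$, every solution of~\eqref{eq:bvp} satisfies $\low u>\delta_0$ on $[-L,L]$.
\item For $c=c_1$, we have $\max_{[-L,0]}|u_T|\to0$ as $L\to\infty$, uniformly over solutions. If $f(z)=0$, the same holds for $|u-z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $c_0=h$ small. Lemma~\ref{lem:slow} applies, by Lemma~\ref{lem:bvp}, Remark~\ref{rem:compact} and the boundary conditions. Since $\low u(L)>h^\eta$, we may take $\delta_0=h^\eta$.

\medskip\noindent
2. Let $e$ be $u_T$, or let it be $u-z$ if $f(z)=0$. In both cases $ce-De'$ vanishes at $-L$, and its derivative is bounded in norm by $K|e|$, with $K$ depending only on $M$ and $f$. For $e=u_T$ this is because $T$ is a siphon. Let $I(s)=\int_{-L}^s|e|$. Then $|De|'\ge c|e|-KI$ almost everywhere. The function $Y=|De|-cI/2$ is nonnegative at $-L$, and
\[
Y'\ge\frac c{2\dmax}\,Y+\Big(\frac{c^2}{4\dmax}-K\Big)I .
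\]
Take $c=c_1>c_0$ with $c_1^2\ge4K\dmax$. Then $Y\ge0$. This gives both $I(L)\le C$ and $I'\ge cI/(2\dmax)$. Hence $I(0)\le Ce^{-cL/(2\dmax)}$. Since $e'$ is bounded, the assertion follows.
\end{proof}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:hyp}, and let the diffusion coefficients be arbitrary.
\begin{enumerate}
\item A positive class carries an invasion front if and only if it contains a nonnegative point whose zero set is a siphon.
\item An invasion front exists if and only if the network is autocatalytic.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Suppose the class contains such a point $z$. Its zero set $T$ is critical by Theorem~\ref{thm:DG}. Take $M$, $c_0$, $c_1$ and $\delta_0$ from Lemmas~\ref{lem:bvp} and~\ref{lem:ends}. Take the corresponding $\delta_*$ from Theorem~\ref{thm:persistence}, and fix $0<\delta<\min\{\delta_0,\delta_*\}$.

For large $L$, the quantity $\low u(0)$ exceeds $\delta$ when $c=c_0$ and is less than $\delta$ when $c=c_1$. By connectedness, \eqref{eq:bvp} has a solution with $c\in[c_0,c_1]$ and $\low u(0)=\delta$. Let $L\to\infty$ along a subsequence. The limit is a wave in the class $z+H$, with $|u|\le M$, $c\in[c_0,c_1]$ and $\low u(0)=\delta$. It is positive by Remark~\ref{rem:support}. Since $\delta<\delta_*$, Theorem~\ref{thm:persistence} shows that it is an invasion front.

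Conversely, let $u$ be an invasion front. A limit of translates $u(\cdot+s_i)$ with $s_i\to-\infty$ is a wave $\tilde u$ in the same class. Its zero set $T$ is nonempty, and so is a siphon. The point
\[
\frac1R\int_0^R\Big(\tilde u-\frac1cD\tilde u'\Big)ds=\frac1R\int_0^R\tilde u\,ds+O(1/R)
\]
lies in the class and vanishes on $T$. By Corollary~\ref{cor:noext}, it is positive outside $T$ when $R$ is large.

\medskip\noindent
2. By Lemma~\ref{lem:class}, part 1 and Theorem~\ref{thm:DG}, an invasion front exists if and only if there is a critical siphon. By Theorem~\ref{thm:DG} again, the critical siphons are the self-replicable ones.
\end{proof}

\begin{example}\label{ex:irrev}
Weak reversibility cannot be omitted. Consider the forward reactions of~\eqref{eq:intro},
\[
A+2X\to3X,\qquad A+X\to W+X,
\]
with rate constants $1$ and $k$, and let $D$ be the identity. The network is conservative. The siphon $\{X\}$ is self-replicable, and is not even drainable. Let $(a,x,w)$ be a wave with $c>0$ that tends to $(a_0,0,0)$ as $s\to-\infty$, and suppose $m=\sup x>0$. The sum $a+x+w$ is a bounded solution of $cg'=g''$, so it equals $a_0$. The function $g=mw-kx$ satisfies $(cg-g')'=kax(m-x)\ge0$, and $cg-g'\to0$ as $s\to-\infty$. So $g'\le cg$, and boundedness forces $g\ge0$. Then $a_0\ge x+w\ge x(1+k/m)$, which gives $a_0\ge m+k$. Hence $X$ cannot invade pure $A$ when $k\ge a_0$.
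\end{example}

\begin{remark}
Hypothesis~\eqref{eq:hyp} is used, beyond weak reversibility, only for the bound $M$ in Lemma~\ref{lem:bvp}. We do not know whether such a bound holds for every weakly reversible network.
\end{remark}

\section{Invading a Given State}

Theorem~\ref{thm:main} does not say which state lies ahead of the front. The feed $z$ could be altered by a faster wave, or by slow reactions catalysed by traces of the siphon. We now show that a balanced state can be prescribed. Note that a state at which no reaction can fire is balanced.

\begin{theorem}\label{thm:given}
Assume~\eqref{eq:hyp}. Let $z$ be a balanced state whose zero set $T$ is a self-replicable siphon. Then there are a wave $u$ with $c>0$ and a proper subset $T'\subsetneq T$ such that:
\begin{enumerate}
\item $u(s)\to z$ exponentially as $s\to-\infty$;
\item $u_j\equiv0$ for $j\in T'$, and $\liminf_{s\to+\infty}u_j(s)>0$ for all $j\notin T'$.
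\end{enumerate}
If $T$ is a minimal siphon, then $T'=\emptyset$ and $u$ is an invasion front.
\end{theorem}

\begin{proof}
Take $c_0$, $c_1$ and $\delta_0$ from Lemma~\ref{lem:ends}. Let $0<\delta<\delta_0$ be small, and in particular less than half of each positive coordinate of $z$. By Lemmas~\ref{lem:bvp} and~\ref{lem:ends}, for large $L$ there is a solution of~\eqref{eq:bvp} with $c\in[c_0,c_1]$ and
\begin{equation}\label{eq:norm}
\max_{[-L,0]}|u-z|=\delta .
\end{equation}
We will show that, with $C$ and $\mu>0$ independent of $L$,
\begin{equation}\label{eq:decay}
|u(s)-z|\le Ce^{\mu s/2}\qquad(-L\le s\le0).
\end{equation}

\medskip\noindent\emph{The species in $T$.}
Let $v=u_T$. As $f_T$ vanishes when $v=0$, on $[-L,0]$ we have $f_T(u)=\Lambda v+\rho$ with $|\rho|\le C\delta|v|$. Here $\Lambda$ is the Jacobian matrix of $f_T$ with respect to $v$ at $z$. Its off-diagonal entries are nonnegative.

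Let $0<\mu\le\min\{1,c_0/(2\dmax)\}$, and write $\hat g=\int_{-L}^0e^{-\mu s}g\,ds$. Multiply the equation $J_T'=\Lambda v+\rho$ by $e^{-\mu s}$ and integrate by parts. Since $J_T(-L)=0$, we get
\begin{equation}\label{eq:laplace}
(\Lambda-\Theta)\hat v=J_T(0)-\mu Dv(0)-\hat\rho ,
\end{equation}
where $\Theta$ is the diagonal matrix with entries
\[
\Theta_j=\mu c-\mu^2d_j+\mu d_j\,\frac{e^{\mu L}v_j(-L)}{\hat v_j}.
\]
By part 1 of Lemma~\ref{lem:harnack}, $\Theta_j\in[c_0\mu/2,\,C_1\mu]$, with $C_1$ independent of $\mu$, $\delta$ and $L$.

Put $\Lambda$ in block triangular form with irreducible diagonal blocks. Fix $\mu$ so small that $C_1\mu$ is less than every positive Perron root of a block. Subtracting $\Theta$ lowers each Perron root by an amount between $c_0\mu/2$ and $C_1\mu$. So no block of $\Lambda-\Theta$ has Perron root $0$. It follows that $\Lambda-\Theta$ has no nonzero null vector $x\ge0$. Indeed, on the first block where $x$ is nonzero, $x$ would be a nonnegative null vector of that block, and the Perron--Frobenius theorem would make the root $0$. By compactness there is $\kappa>0$ with $|(\Lambda-\Theta)x|\ge\kappa|x|$ for all $x\ge0$ and all diagonal $\Theta$ with entries in the above range.

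Now~\eqref{eq:laplace} gives $\kappa|\hat v|\le C+C\delta|\hat v|$. Fixing $\delta$ small, we obtain $|\hat v|\le C$. Hence $\int_{-L}^s|v|\le Ce^{\mu s}$, and by part 1 of Lemma~\ref{lem:harnack} also $|v(s)|\le Ce^{\mu s}$.

\medskip\noindent\emph{The other species.}
Define $E$ and $\tilde E$ by summing over $j\notin T$ only, with $z$ in place of $b$. The network $G^T$ is complex-balanced at $z$, so its reactions make a nonpositive contribution to~\eqref{eq:entropy}. Every other reaction has flux at most $C|v|$, and the logarithms are bounded by~\eqref{eq:norm}. So $(cE-\tilde E')'\le C|v|$. As in~\eqref{eq:inlet}, $cE-\tilde E'\le0$ at $-L$. Therefore
\[
\tilde E'\ge(c/\dmax)\tilde E-Ce^{\mu s}.
\]
Integrating from $s$ to $0$ and using $\mu\le c/(2\dmax)$ gives $\tilde E(s)\le Ce^{\mu s}$. Near $z$, the function $\tilde E$ is comparable to the squared distance from $z$ in the coordinates outside $T$. This proves~\eqref{eq:decay}.

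\medskip\noindent\emph{The limit.}
By~\eqref{eq:decay}, the maximum in~\eqref{eq:norm} is attained within a bounded distance of $0$. So as $L\to\infty$ a subsequence converges to a wave $u\not\equiv z$ that satisfies assertion 1. Its zero set $T'$ is contained in $T$.

Suppose $T'=T$. Then $u$ is a positive wave of $G^T$, so $cE-\tilde E'$ is nonincreasing on $\R$. It tends to $0$ as $s\to-\infty$. Hence $\tilde E'\ge(c/\dmax)\tilde E$, and boundedness forces $\tilde E\equiv0$, that is, $u\equiv z$. This contradiction shows that $T'\ne T$. Assertion 2 now follows from Corollary~\ref{cor:noext}. Finally, $T'$ is empty or a siphon, so it is empty when $T$ is minimal.
\end{proof}

For complex-balanced systems we can also say where the waves end.

\begin{theorem}\label{thm:cb}
Let the system be complex-balanced, with arbitrary diffusion coefficients.
\begin{enumerate}
\item Every nonconstant positive wave is an invasion front. As $s\to+\infty$ it converges to the positive equilibrium of its class.
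\item A nonconstant positive wave exists if and only if the network is autocatalytic.
\item Let $z$ be an equilibrium in a positive class, with zero set $T\ne\emptyset$. There are equilibria $z=z_0,z_1,\dots,z_m$ in this class, with $1\le m\le|T|$ and $z_m$ positive, such that each $z_{i-1}$ is joined to $z_i$ by a wave of positive speed that has $z_i$ in its wake. If $T$ is a minimal siphon, then $m=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $u$ be a positive wave. If $c=0$, take any positive equilibrium $b$. By~\eqref{eq:entropy}, $\tilde E$ is convex and bounded, hence constant, and then $u'\equiv0$.

If $c>0$, let $b$ be the positive equilibrium of the class of $u$. By Theorem~\ref{thm:persistence}, $u$ is bounded below on $[0,\infty)$, so $cE-\tilde E'$ is bounded there. By~\eqref{eq:entropy}, $u'$ is square integrable on $[0,\infty)$. So every limit of translates toward $+\infty$ is a constant positive wave in the same class, and therefore equals $b$. If $u$ is not an invasion front, it is bounded below on $\R$, and the same argument applies at $-\infty$. Then $cE-\tilde E'$ tends to $0$ at both ends, and~\eqref{eq:entropy} gives $u'\equiv0$.

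\medskip\noindent
2. Combine part 1 with Theorem~\ref{thm:main}.

\medskip\noindent
3. The state $z$ is balanced, and $T$ is a self-replicable siphon by Theorem~\ref{thm:DG}. Theorem~\ref{thm:given} gives a wave with zero set $T'\subsetneq T$. By part 1, applied to $G^{T'}$ (to $G$ if $T'=\emptyset$), this wave converges to an equilibrium $z_1$ with zero set $T'$. Since $J/c$ runs from $z$ to $z_1$, we have $z_1\in z+H$. Repeat until the zero set is empty.
\end{proof}

\begin{example}
The following conclusions hold for all rate constants and all diffusion coefficients.
\begin{enumerate}
\item In the network~\eqref{eq:intro}, pure $A$ is balanced, and its zero set $\{X,W\}$ is a critical siphon. The wave of Theorem~\ref{thm:given} contains $X$, since otherwise nothing would react and it would be constant. So it also contains $W$, and it is an invasion front.
\item The network $Y\rightleftharpoons2X$, $2Y\rightleftharpoons X$, with which~\cite{DG} begins, is always complex-balanced. Its only siphon $\{X,Y\}$ is both drainable and self-replicable. There is a front along which the positive equilibrium invades empty space, and there is no wave along which empty space advances.
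\item The network $A+X\rightleftharpoons2X$, $A+2X\rightleftharpoons3X$ is conservative, but is not complex-balanced for generic rate constants. Pure $A$ is invaded by a front.
\end{enumerate}
\end{example}

\section{Related Work}

Existence theorems for chemical waves have relied on several kinds of structure.
\begin{itemize}
\item \emph{Few species.} Billingham and Needham~\cite{BN} treated quadratic and cubic autocatalysis with unequal diffusion. Focant and Gallay~\cite{FG} studied the mixed case, and Chen and Qi~\cite{CQ} estimated the minimal speed for autocatalysis of higher order.

\item \emph{Monotonicity.} Volpert, Volpert and Volpert~\cite{VVV} give a detailed theory for kinetics that can be reduced to a monotone system. Girardin~\cite{Girardin} treats non-cooperative systems of Fisher--KPP type, in which growth at low concentration is linear. In our setting the linearization at the invaded state may vanish altogether.

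\item \emph{Heat release.} Heinze~\cite{Heinze} constructed flames for exothermic networks without cycles. Giovangigli~\cite{Gio} allowed any number of reversible reactions and general transport, with estimates that rest on the entropy. These are the closest earlier results for general networks that we know. They concern flames driven by heat. Our fronts are isothermal and are driven by a siphon, and outside the complex-balanced case we use no entropy. We take from this literature, in particular from~\cite{BNS,Heinze,Gio}, the plan of solving on a bounded interval by degree theory, and the entropy bound in Lemma~\ref{lem:bvp}.
\end{itemize}

Siphons were brought into the study of persistence by Angeli, De Leenheer and Sontag~\cite{ADS}. The device of absorbing abundant species into variable rate constants, which underlies~\eqref{eq:flux}, comes from Anderson~\cite{Anderson}, and was developed by Gopalkrishnan, Miller and Shiu~\cite{GMS}. The concave function $F$, and its use together with return paths, are from~\cite{OAI1}. Our contribution to this line of argument is to make it work when the species diffuse at different rates. For waves of Lotka--Volterra type, bounds on linear combinations of species with unequal diffusion are given by the N-barrier maximum principle~\cite{Hung}. Inequalities like those of Lemma~\ref{lem:harnack} are a standard tool for waves; see~\cite{Girardin,CW}. Johnston and Jarne Cupons~\cite{JJ} relate first-order autocatalysis to the linear instability of boundary equilibria in the well-stirred setting.

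On a bounded domain, the long-time behaviour of complex-balanced reaction--diffusion systems has been studied by Desvillettes, Fellner and Tang~\cite{DFT}, and there too boundary equilibria are the main obstacle. On the line, we have not determined the set of speeds at which fronts exist, nor whether a large enough seed of a self-replicable siphon always spreads. Theorems~\ref{thm:persistence} and~\ref{thm:main} show that an advancing front is available, and that no standing or retreating one is.

\end{document}
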